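\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\KZ}{\mathtt{KZ}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\irrep}{\mathsf{Irrep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{On category $\cO$ for rational Cherednik algebras: blocks in which $\KZ$ kills few simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

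\begin{abstract}
We study the blocks of category $\cO$, for any complex reflection group and any parameter, according to the number $t$ of simple objects killed by the $\KZ$ functor. We determine the block up to equivalence when $t\le 2$. For $t\ge 2$ we show that the number of surviving simple objects is bounded independently of the group. Its largest possible value is $\binom{t+1}{2}-5$ for every $t\ge 9$. For the groups $G(m,1,n)$ its largest possible value is $\binom t2-1$ for every $t\ge3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a complex reflection group, $\cO$ the category $\cO$ of a rational Cherednik algebra of $W$, and $\KZ$ the functor of \cite{GGOR} from $\cO$ to modules over the Hecke algebra. Vale \cite{V} described $\cO$ when $W=G(m,1,n)$ with $m,n>1$ and $\KZ$ kills just one simple object. In that case there is one nonsemisimple block, and it has the shape of a line, like the block found for the symmetric group in \cite{BEG}. Rouquier \cite[Section 5.2]{Ro} obtained the same shape for blocks whose Schur elements vanish to first order. For $G(m,1,n)$, the composition multiplicities \cite{RSVV,Lo1,We} and the supports of the simple objects \cite{Lo2} can now be computed recursively, and the blocks of small weight are known explicitly (see \cite{LR}).

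Here we ask how far a block is controlled by the number $t$ of its simple objects that $\KZ$ kills, with no assumption on the group, the parameter or the other blocks. The answer is Theorem \ref{mainthm}. Blocks with $t=1$ are always lines, and they can be arbitrarily long. As soon as $t\ge2$, the size of the block is bounded in terms of $t$ alone. There is only one block with $t=2$ up to equivalence, and it has three simple objects. We find the best possible bound for all $t\ge9$, and for all $t\ge2$ in the case of $G(m,1,n)$. As a corollary, we list the Hecke algebras with at least $|\irrep(W)|-2$ simple modules, up to Morita equivalence (Corollary \ref{heckecor}).

\section{Acknowledgements}
Several ideas in the proofs are borrowed. The argument for Lemma \ref{duality} is that of \cite[Section 3.1]{EGL}, where it is attributed to Bezrukavnikov. Lemma \ref{sumformula} is a Jantzen sum formula, proved with Euler characteristics in the manner of \cite{AK} and with the de Rham complex of \cite{DO}. Section \ref{part1} follows Vale's computation of morphisms between projectives and uses the equations of Herzog and K\"uhl \cite{HK}. The operators of Lemma \ref{operators} come from level-rank duality \cite{Ug}, and the count of quadratic functions in Section \ref{quadrics} imitates the absolute bound for spherical codes \cite{DGS}.

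\section{The rational Cherednik algebra}
\subsection{}
Let $W\subset GL(\h)$ be a finite complex reflection group and $n=\dim\h$. For each reflection $s$ choose $\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ with $s(x)=x-x(\alpha_s^\vee)\alpha_s$ for $x\in\h^*$. A \emph{parameter} is a conjugation invariant complex function $\kappa$ on the reflections. The algebra $H_\kappa$ is the quotient of $T(\h\oplus\h^*)*W$ by the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=x(y)-\sum_s\kappa_s\,\alpha_s(y)\,x(\alpha_s^\vee)\,s$$
for $x,x'\in\h^*$ and $y,y'\in\h$. If $\{x_i\}$ and $\{y_i\}$ are dual bases, then $\eu=\sum x_iy_i-\sum\kappa_ss$ satisfies $[\eu,x]=x$ and $[\eu,y]=-y$. We write $c_\tau=c_\tau(\kappa)$ for the scalar by which $-\sum\kappa_ss$ acts on $\tau\in\irrep(W)$.

\subsection{Category $\cO$}
The finitely generated $H_\kappa$--modules on which $\h$ acts locally nilpotently form a highest weight category $\cO$ \cite{GGOR}. We denote its standard, costandard, simple, projective and tilting objects by $M(\tau)$, $\nabla(\tau)$, $L(\tau)$, $P(\tau)$ and $T(\tau)$. Put
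$$d_{\sigma\tau}=[M(\sigma):L(\tau)]=[P(\tau):M(\sigma)].$$
Within a block the numbers $c_\tau$ differ by integers, so we may compare them. If $d_{\sigma\tau}\ne0$ and $\sigma\ne\tau$, then $c_\sigma<c_\tau$. We give $K_0(\cO)$ the bilinear form for which the $[M(\sigma)]$ are orthonormal. The $[P(\tau)]$ and the $[L(\tau)]$ are then dual bases.

\subsection{The KZ functor}
Let $\cH$ be the Hecke algebra attached to $\kappa$. It has dimension $|W|$ (see \cite{Et}), so the results of \cite[Section 5]{GGOR} apply. The exact functor $\KZ:\cO\to\cH\text{-mod}$ is a quotient functor. It is fully faithful on projectives and induces a bijection on blocks. It kills exactly the objects whose support is a proper subset of $\h$, and we call these \emph{torsion}. A standard module has no nonzero torsion submodule. If $L(\tau)$ is not torsion, then $P(\tau)$ is tilting and is the injective envelope of $L(\tau)$ \cite[Propositions 3.3 and 5.21]{GGOR}.

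\subsection{Duality}\label{duality}
We need two properties of modules with small support.
\begin{lem}
Let $L$ be a simple object of a block $B$ whose support has the largest codimension $d$ occurring in $B$. Then $L$ has projective dimension $d$ over $\C[\h]$. If $c_\rho$ is maximal among the labels of $B$, then the coefficient of $[M(\rho)]$ in $[L]$ is $0$ or $\pm1$.
\end{lem}
\begin{proof}
By \cite[Proposition 4.10]{GGOR} and \cite[Section 3.1]{EGL}, the functor $R\Hom_{\C[\h]}(-,\C[\h])$ lifts to a derived anti-equivalence from $\cO$ to category $\cO$ at another parameter, with an inverse of the same form. It takes $M(\tau)$ to a standard module whose lowest $\eu$--eigenvalue is a constant minus $c_\tau$. Let $B'$ be the block corresponding to $B$. Supports are preserved, so $d$ is also the largest codimension occurring in $B'$.

The module $\Ext^i_{\C[\h]}(U,\C[\h])$ is supported in codimension at least $i$, and it vanishes if $i$ is less than the codimension of the support of $U$. So if $U\in B$ is supported in codimension $d$, it vanishes for $i\neq d$. This gives the first claim. It also shows that $\Ext^d$ is an exact anti-equivalence between the Serre subcategories of $B$ and $B'$ supported in codimension $d$. Hence $[L]$ goes to $\pm[L']$ with $L'$ simple. A standard module whose lowest eigenvalue is minimal in $B'$ has coefficient $0$ or $1$ in $[L']$, which gives the second claim.
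\end{proof}

\section{Counting the simples killed by KZ}
\subsection{}
We attach the following numbers to a block.
\begin{defn}
For a block $B$ of $\cO$, let $k(B)$ be the number of its simple objects, $t(B)$ the number of those which are torsion, and $\ell(B)=k(B)-t(B)$.
\end{defn}
Thus $\ell(B)$ is the number of simple modules in the corresponding block of $\cH$. Vale's condition that $\KZ$ \emph{separates simples} says that $\sum_Bt(B)\le1$.

\subsection{}\label{mainthm}
Our main result is the following.
\begin{thm}
Let $W$ be any complex reflection group, $\kappa$ any parameter, and $B$ a nonsemisimple block of $\cO$. Write $t=t(B)$ and $\ell=\ell(B)$. Then $t\ge1$, and the following hold.
\begin{enumerate}
\item Suppose $t=1$, and let $d$ be the codimension of the support of the torsion simple object $L$. Then $\ell=d$, and up to equivalence $B$ depends only on $d$. The labels of $B$ may be numbered $\tau_0,\dots,\tau_d$ so that $[M(\tau_i):L(\tau_j)]$ is $1$ for $j=i,i+1$ and $0$ otherwise, and there is an exact sequence
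$$0\to M(\tau_d)\to\dots\to M(\tau_0)\to L\to0.$$
With $r_i=c_{\tau_i}-c_{\tau_0}$, the multiplicity of $L$ over $\C[\h]$ is $(\dim\tau_0)\,r_1\cdots r_d/d!$. When $d=n$ this is $\dim L$.
\item Suppose $t=2$. Then $\ell=1$, and $B$ is equivalent to the category of modules over
$$\End_{\C[z]}\big(\C[z]/(z)\oplus\C[z]/(z^2)\oplus\C[z]/(z^3)\big).$$
Both torsion simple objects are supported in codimension one.
\item Suppose $t\ge2$. Then $\ell\le nt/2$ and
$$\ell\le\max\left\{4t,\ \binom{t+1}{2}-5\right\}.$$
For each $t\ge4$ the group $G(2,2,2t-4)$ has, at a suitable parameter, a block with $\ell=\binom{t+1}2-5$. So this is the largest possible value of $\ell$ for each $t\ge9$.
\item Suppose $W=G(m,1,n)$ and $t\ge3$. Then $\ell\le\binom t2-1$. For every $m\ge1$ and $t\ge3$, equality holds for some $n$, $\kappa$ and $B$.
\end{enumerate}
\end{thm}

\subsection{}
In the situation of \cite{V} one has $d=n$, $\dim\tau_0=1$ and $r_i=ir$, so part (1) gives back the dimension $r^n$. Part (1) is the easy part, and it overlaps with Rouquier's theorem on blocks of defect one. The substance of the theorem is in parts (2) to (4). The block in part (2) occurs, for instance, for $W=\Z_3$ with three equal Hecke parameters. For the six values $3\le t\le8$ we do not determine the exact maximum of $\ell$ over all groups; we only show that it is at most $4t$.

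Parts (2) to (4) use the fact that Hecke algebras are symmetric. This has long been known for Coxeter groups and for $G(m,p,n)$. The last exceptional groups were settled, with computer assistance, in \cite{CCPP}.

\subsection{}
The proof is arranged as follows. In Section \ref{hecke} we attach a symmetric integer matrix to $B$, show that its rank is at most $t$, and bound its eigenvalues. Section \ref{ak} collects what we need about Ariki-Koike algebras. Parts (1) and (2) are proved in Sections \ref{part1} to \ref{part2}, part (4) in Sections \ref{qone} to \ref{weighttwo}, and part (3) in Sections \ref{reduce} to \ref{example}.

\section{The Hecke algebra of a block}\label{hecke}
\subsection{}\label{chains}
Fix a nonsemisimple block $B$. Let $X\subset\irrep(W)$ be its set of labels and $X_0\neq\emptyset$ the set of labels of its non-torsion simple objects. We identify $K_0(B)\otimes\C$ with the space $\C X$ of functions on $X$, using the basis of standard modules. Let $\cP$ be the span of the $[P(\tau)]$ with $\tau\in X_0$, and $\cT$ the span of the torsion simple objects. Then $\cT=\cP^\perp$, $\dim\cP=\ell$ and $\dim\cT=t$.

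For $\tau\in X_0$ define $\tau^*\in X$ by $P(\tau)=T(\tau^*)$. The map $\tau\mapsto\tau^*$ is injective. If $\tau^*=\tau$, then $P(\tau)=M(\tau)$ would have socle $L(\tau)$. It would then be simple, projective and injective, and $B$ would be semisimple. So $c_{\tau^*}<c_\tau$ and
\begin{equation}\label{shape}
[P(\tau)]=[M(\tau^*)]+[M(\tau)]+\sum_{c_{\tau^*}<c_\sigma<c_\tau}d_{\sigma\tau}[M(\sigma)].
\end{equation}
Hence $X$ is a disjoint union of maximal \emph{chains} $\tau,\tau^*,\tau^{**},\dots$. The last member of a chain is its only torsion label. There are therefore exactly $t$ chains, and $t\ge1$.

\subsection{}\label{deform}
Let $R=\C[[h]]$, with fraction field $K$. Choose a parameter $\xi$ such that the numbers $\theta_\sigma=c_\sigma(\xi)$ are distinct whenever the linear forms $c_\sigma(\cdot)$ are distinct. In particular $\theta_\sigma=\theta_\tau$ implies $c_\sigma=c_\tau$. At the parameter $\kappa+h\xi$, category $\cO$ is a highest weight category over $R$ which is split semisimple over $K$, and $\KZ$ is still a quotient functor which is fully faithful on projectives \cite[Sections 5.1 and 5.2]{Ro}.

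Let $A$ be the basic $R$--algebra of the deformed block, with primitive idempotents $f_\tau$ for $\tau\in X$. Then $KA=\prod_{\sigma\in X}\End_K(V_\sigma)$, where $V_\sigma=KM_R(\sigma)$. Put $f=\sum_{\tau\in X_0}f_\tau$ and $E=fAf$. The algebra $E$ is Morita equivalent to a block of the deformed Hecke algebra, and $\KZ$ becomes $U\mapsto fU$. The centre of $E$ is a local ring. Let $1_\sigma$, for $\sigma\in X$, be the primitive central idempotents of $KE$.

The generic Hecke algebra of every complex reflection group is symmetric \cite{CCPP}. So $E$ has a symmetrising form $\psi=\sum_\sigma\mathrm{tr}_{V_\sigma}/\s_\sigma$, where the $\s_\sigma$ are the Schur elements. We define $\psi$ on $KA$ by the same formula. Let $a_\sigma$ be the valuation of $\s_\sigma$. Since $\s_\sigma1_\sigma\in E$ and $1_\sigma\notin E$, we have $a_\sigma\ge1$.

Each deformed module is a direct sum of finitely generated $R$--modules $U_\alpha$, $\alpha\in\C$, on which $\eu-\alpha$ is topologically nilpotent. The operator equal to $\eu-\alpha$ on $U_\alpha$ is a natural module endomorphism. It gives a central element
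$$z=\sum_\sigma h\theta_\sigma1_\sigma\in E.$$

\subsection{}\label{phi}
Put $a=\max_\sigma a_\sigma$. For $0\le i<a$ define $\phi_i\in\C X$ by $\phi_i(\sigma)=\theta_\sigma^i\,(h^a/\s_\sigma)|_{h=0}$.
\begin{lem}
\begin{enumerate}
\item[(a)] Let $x\in R^X$. Then $h^{-1}\sum x_\sigma\s_\sigma1_\sigma\in E$ if and only if $x|_{h=0}\in\cT$. In particular, $\phi_0,\dots,\phi_{a-1}\in\cT$.
\item[(b)] Suppose all the $a_\sigma$ equal $a$. Then $\theta$ takes at least $a+1$ values on the support of $[P(\tau)]$ for each $\tau\in X_0$. The $\phi_i$ are linearly independent, and $a\le t$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $E$ is self-dual under $\psi$, the element lies in $E$ if and only if $\sum x_\sigma\mathrm{tr}_{V_\sigma}$ vanishes on $E$ modulo $h$. The irreducible characters of $E/hE$ are linearly independent, so this means that $x|_{h=0}$ is orthogonal to $\cP$. For the last claim, take the element $h^{a-1-i}z^i$.

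(b) By \eqref{shape}, $\tau$ is the only point of the support of $[P(\tau)]$ where $\theta$ equals $\theta_\tau$. If $\theta$ took at most $a$ values on this support, some polynomial $p$ of degree less than $a$ would vanish at all of them except $\theta_\tau$. Then $p(\theta)\phi_0\in\cT$ would not be orthogonal to $[P(\tau)]$. The remaining claims follow because $\phi_0$ vanishes nowhere.
\end{proof}

\subsection{}\label{cartan}
Regard $M_R(\sigma)\subset\nabla_R(\sigma)$ as lattices in $V_\sigma$ which agree in the lowest degree. Let $d'_{\sigma\tau}$ be the multiplicity of $L(\tau)$ in the finite length module $\nabla_R(\sigma)/M_R(\sigma)$. Modulo $h$ the inclusion has image $L(\sigma)$, so $d'_{\sigma\tau}\ge d_{\sigma\tau}$ for $\sigma\ne\tau$. Define integer matrices $J$ and $Q$ by
$$\sum_\tau d'_{\sigma\tau}[L(\tau)]=\sum_\rho J_{\sigma\rho}[M(\rho)],\qquad Q=\mathrm{diag}(a_\sigma)-J-J^T.$$
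Note that $J_{\sigma\rho}=0$ unless $c_\sigma<c_\rho$.
\begin{lem}
For $\tau,\rho\in X$, the number $\langle[P(\tau)],Q[P(\rho)]\rangle$ is the length of $f_\tau(A/AfA)f_\rho$. In particular $Q\cP=0$, and the image of $Q$ lies in $\cT$.
\end{lem}
\begin{proof}
Write $\#$ for the dual lattice with respect to $\psi$. We first show that $(AfA)^\#=A$. Since $E^\#=E$, an element $x\in KA$ lies in $(AfA)^\#$ if and only if $fAxAf\subset E$. This holds for $x\in A$. For the converse, full faithfulness on projectives gives $Af=\Hom_E(fA,E)$. Lattices over a symmetric $R$--algebra are reflexive, so $fA=\Hom_{E^{op}}(Af,E)$. Thus $fAxAf\subset E$ implies $fAx\subset fA$, and full faithfulness now gives $x\in A$.

So we must find the colength of $(f_\rho Af_\tau)^\#$ in $f_\tau Af_\rho$. The successive quotients of a heredity chain of $A$ are the lattices $M_R(\sigma)\otimes\nabla_R(\sigma)^*\subset\End_K(V_\sigma)$. Hence $f_\tau Af_\rho$ and $(f_\rho Af_\tau)^\#$ have the same top exterior powers as
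$$\bigoplus_\sigma f_\tau M_R(\sigma)\otimes(f_\rho\nabla_R(\sigma))^*\quad\text{and}\quad\bigoplus_\sigma\s_\sigma\,f_\tau\nabla_R(\sigma)\otimes(f_\rho M_R(\sigma))^*$$
respectively. The colength is therefore
$$\sum_\sigma\big(a_\sigma d_{\sigma\tau}d_{\sigma\rho}-d'_{\sigma\tau}d_{\sigma\rho}-d_{\sigma\tau}d'_{\sigma\rho}\big).$$
Since $d'_{\sigma\tau}=\sum_\pi J_{\sigma\pi}d_{\pi\tau}$, this is the stated number. It is zero if $\rho\in X_0$. So $Q\cP=0$, and the claim about the image follows because $Q$ is symmetric.
\end{proof}

\subsection{}\label{sumformula}
The matrix $J$ can be computed from the characters of $W$.
\begin{lem}
For $\sigma,\rho\in X$ we have
$$(n+J+J^T)_{\sigma\rho}=\frac1{|W|}\sum_{w\in W}\sigma(w)\overline{\rho(w)}\;\mathrm{tr}_{\h^*}(w^{c_\rho-c_\sigma}).$$
In particular, every eigenvalue of $J+J^T$ is at least $-n$.
\end{lem}
\begin{proof}
Both sides are Hermitian matrices, and they agree when $c_\sigma=c_\rho$. So assume $r=c_\rho-c_\sigma>0$. Grade $M_R(\sigma)$, $\nabla_R(\sigma)$ and their quotient so that $\sigma$ has degree $0$. If $U$ is one of these three modules, form the complex
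$$C^i(U)=\Hom_W(\rho,U_{r-i}\otimes\wedge^i\h^*),\qquad\dd=\sum_jy_j\otimes(x_j\wedge-).$$
Multiplying the graded character of a standard module by that of the Koszul complex $\wedge^\bullet\h^*$ leaves only its lowest weight. So $J_{\sigma\rho}$ is the alternating sum of the lengths of the $C^i(\nabla_R(\sigma)/M_R(\sigma))$. The module $\nabla_R(\sigma)$ is cofree over $R[\h^*]$ and $r>0$, so its complex is exact. Writing $C=C(M_R(\sigma))$, we get
$$J_{\sigma\rho}=-\sum_i(-1)^i\,\mathrm{length}\,H^i(C).$$

The Koszul differential $\partial=\sum_jx_j\otimes\iota_{y_j}$ also acts on $C$, and it is exact. A reflection $s$ acts on $\wedge^\bullet\h^*$ as $1-\alpha_s\wedge\iota_{\alpha_s^\vee}$. The defining relations therefore give, on $C^i$,
$$\dd\partial+\partial\dd=\eu\otimes1+i+\sum_s(\kappa_s+h\xi_s)\,s\otimes s=h(\theta_\sigma-\theta_\rho).$$
This scalar has valuation one. Let $Z^i$ be the kernel of $\partial$ on $C^i$. The modules $Z^i\oplus\dd Z^{i-1}$ form an acyclic subcomplex of $C$, and $\partial$ identifies the $i$th term of the quotient with $Z^{i-1}/hZ^{i-1}$. Hence $J_{\sigma\rho}=\sum_i(-1)^i\,\mathrm{rank}\,Z^i$. The rank of $Z^i$ is the multiplicity of $\rho$ in $\sigma\otimes\mathbb S_{(r-i,1^i)}\h^*$, where $\mathbb S$ denotes a Schur functor. The alternating sum of the hook Schur functions of degree $r$ is the $r$th power sum. This proves the formula.

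Finally fix $\pi\in X$. Up to the factor $1/|W|$, the right hand side is the Gram matrix of the functions $(w,\zeta)\mapsto\sigma(w)\zeta^{c_\pi-c_\sigma}$, where $\zeta$ runs over the eigenvalues of $w$ on $\h^*$ with multiplicity. So it is positive semidefinite.
\end{proof}

\subsection{}\label{conseq}
We draw three consequences.
\begin{lem}
\begin{enumerate}
\item[(a)] We have $\ell\cdot\min_\sigma a_\sigma\le nt$.
\item[(b)] If $t\ge2$, then every $a_\sigma\ge2$. Hence $\ell\le nt/2$.
\item[(c)] If all the $a_\sigma$ equal $a\ge2$, then the classes of any two distinct standard modules are linearly independent modulo $\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The real points of $\cP$ and $\cT$ are orthogonal complements in $\mathbb R^X$. For a real unit vector $x\in\cP$, Lemma \ref{cartan} gives $\langle x,(J+J^T)x\rangle=\sum a_\sigma x_\sigma^2\ge\min a_\sigma$. For a real unit vector in $\cT$ this quantity is at least $-n$, by Lemma \ref{sumformula}. Summing over orthonormal bases gives $0=\mathrm{tr}(J+J^T)\ge\ell\min a_\sigma-nt$.

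(b) Suppose $a_\sigma=1$. There is an $x\in\cT$ with $x_\sigma\ne0$, namely $Q[M(\sigma)]$. For any such $x$, the central element of $E$ given by Lemma \ref{phi}(a) has a unit as its $\sigma$--component. The centre of $E$ is local, so this element is invertible, and no coordinate of $x$ is zero. But if $t\ge2$ there is a nonzero $y\in\cT$ with $y_\sigma=0$, and adding a multiple of $y$ to $x$ makes some coordinate zero.

(c) Suppose $0\ne x\in\cP$ is supported on $\{\sigma,\rho\}$. It is orthogonal to $\phi_0$ and $\phi_1$, so $\theta_\sigma=\theta_\rho$. Then $c_\sigma=c_\rho$, so $Q_{\sigma\rho}=0$. Thus $Qx$ agrees with $ax$ on $\{\sigma,\rho\}$, which contradicts $Q\cP=0$.
\end{proof}

\section{The Ariki-Koike algebra}\label{ak}
\subsection{}\label{fock}
For $W=G(m,1,n)$, the algebra $\cH$ is an Ariki-Koike algebra with nonzero parameters $q,u_1,\dots,u_m$. The labels are the multipartitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(m)})$ of $n$, and $\cP$ is spanned by the columns of the decomposition matrix of the Specht modules. In Sections \ref{fock} to \ref{operators} we assume $q\ne1$, and we write $e\le\infty$ for the order of $q$.

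The node in row $i$ and column $i'$ of $\lambda^{(j)}$ has \emph{residue} $u_jq^{i'-i}$. Two multipartitions lie in the same block if and only if they have the same multiset of residues \cite{LM}. Let $F_\omega$ be the operator sending $\lambda$ to the sum of the multipartitions obtained by adding a node of residue $\omega$. These operators and their adjoints $F_\omega^*$ generate an integrable action of one copy of $\widehat{\mathfrak{sl}}_e$ (or $\mathfrak{sl}_\infty$) for each coset $u_jq^\Z$. By Ariki's theorem \cite{Ar}, the sum of the spaces $\cP$ over all $n$ and all blocks is the irreducible submodule generated by the empty multipartition. Here and below, the case of several cosets reduces to that of one coset by \cite{DM}.

\subsection{}\label{abacus}
We use the abacus of \cite{Ug,JL,LQ}. A \emph{site} is a pair $(j,x)\in\{1,\dots,m\}\times\Z$. It lies in row $j$ and has residue $u_jq^x$. A \emph{configuration} places beads on a set of sites which differs from $\{x\le0\}$ in finitely many places. The \emph{charge} of a row is its number of beads with $x>0$ minus its number of gaps with $x\le0$. Multipartitions are the configurations with all charges zero: $\lambda$ has beads at $(j,\lambda^{(j)}_i-i+1)$ for $i\ge1$.

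List the rows belonging to one coset as $j_1,\dots,j_r$, where $u_{j_i}=uq^{v_i}$ and $v_1\le\dots\le v_r<v_1+e$. For $i<r$ put $j_i^+=j_{i+1}$ and $b_{j_i}=v_{i+1}-v_i$. If $e<\infty$, put also $j_r^+=j_1$ and $b_{j_r}=v_1+e-v_r$. We call $j$ a \emph{colour} if $j^+$ is defined, and write $j\mapsto j^-$ for the inverse map. Draw an arrow of colour $j$ from each site $(j,x)$ to $(j^+,x-b_j)$. The sites of a given residue then form a directed path, called a \emph{runner}. Sliding all beads along the arrows as far as possible gives the \emph{core} of a configuration.

As usual, the beads on a runner encode a partition. Moving a bead along an arrow of colour $j$ removes a \emph{box}, to which we give the colour $j$. (We reserve the word node for the original multipartition.) Colours are constant on diagonals, and adjacent diagonals have consecutive colours. The \emph{type} of a runner is the colour that its corner box has, or would have. It depends only on the core. If $e=\infty$, a runner can carry just those partitions which can be coloured in this way, and a runner which is all beads or all gaps has no type. For any configuration,
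\begin{equation}\label{addable}
\#\{\text{addable boxes of colour }j\}-\#\{\text{removable ones}\}=b_j+\mathrm{charge}(j^+)-\mathrm{charge}(j).
\end{equation}

In these terms the description of the blocks reads as follows \cite{JL,LQ}. The multipartitions in a block have the same core and the same number $\gamma_j$ of boxes of each colour $j$. The block consists of all the configurations with these data, and we denote this set by $X=X(\gamma)$. Row $j$ of the core has charge $\delta_j=\gamma_{j^-}-\gamma_j$, where undefined terms are zero. By \eqref{addable}, the number of runners of type $j$ is
\begin{equation}\label{Nj}
N_j=b_j+\delta_{j^+}-\delta_j.
\end{equation}

Up to a unit, the Schur element of $\lambda$ is a product of factors $q^ru_iu_j^{-1}-1$ \cite{CJ1}. In our deformation a factor vanishing at $h=0$ has the form $\exp(\text{const}\cdot h)-1\neq0$, so it has valuation one. The number of such factors is the weight of $\lambda$ in the sense of Fayers \cite[Section 3]{CJ2}, and the weight is the number of moves needed to reach the core \cite{JL}. (The case $e=\infty$ is the same as that of a large finite $e$.) Thus
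\begin{equation}\label{defect}
a_\lambda=a=\sum_j\gamma_j\qquad\text{for all }\lambda\in X.
\end{equation}

\subsection{}\label{operators}
Let $\epsilon_j$ denote the $j$th unit vector.
\begin{lem}
For each colour $j$ there is a surjective linear map $Y_j:\C X(\gamma)\to\C X(\gamma-\epsilon_j)$ which kills $\cP$, such that $Y_j\lambda=\sum\pm\nu$, summed over the configurations $\nu$ obtained from $\lambda$ by removing a box of colour $j$.
\end{lem}
\begin{proof}
Identify the span of all configurations with the semi-infinite wedge space, ordering the sites row by row. Then $F_\omega$ is induced by the matrix which sends each site $(i,x)$ of residue $\omega$ to $(i,x+1)$ and kills the other sites. Let $Y_j$ be induced by the matrix which moves each site of row $j$ along its arrow and kills the other sites. These two matrices commute, so $[Y_j,F_\omega]$ is a scalar. The scalar is zero, because both products transfer one bead from runner $\omega$ to runner $q\omega$. Since $b_j\ge0$, the operator $Y_j$ kills the empty multipartition. So it kills $\cP$ by Section \ref{fock}.

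The commutator $[Y_j,Y_j^*]$ multiplies a configuration by the number \eqref{addable}. On $X(\gamma-\epsilon_j)$ this number is $b_j+2$ if $j^+\ne j$, and $e$ if $j^+=j$. So $Y_jY_j^*$ is positive definite there, and $Y_j$ is surjective.
\end{proof}
For $\nu\in X(\gamma-\epsilon_j)$, let $y_\nu(\lambda)$ be the coefficient of $\nu$ in $Y_j\lambda$. The function $y_\nu$ lies in $\cT$. It is $\pm1$ if $\nu\subset\lambda$ and $0$ otherwise.

\subsection{}\label{clifford}
Now let $q$ be arbitrary, $W=G(m,p,n)$ and $\widetilde W=G(m,1,n)$. Suppose $\kappa$ is $\widetilde W$--invariant, which is automatic for $n\ge3$, and extend it by zero. Then $H_\kappa(\widetilde W)$ is a crossed product of $H_\kappa(W)$ by the cyclic group $\widetilde W/W$. The characters of $\widetilde W/W$ act on $\cO(\widetilde W)$ by tensoring. They permute the rows freely, multiplying the $u_j$ by the $p$th roots of unity (compare \cite{GJ}).

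A block $B$ for $W$ lies under a block $\widetilde B$ for $\widetilde W$. In this setting $X$, $X_0$, $\cP$ and $\cT$ will refer to $\widetilde B$. Let $\Gamma$ be the group of characters stabilising $\widetilde B$, and put $g=|\Gamma|$. By Clifford theory, $L(\lambda)$ restricts to a sum of $|\Gamma_\lambda|$ distinct simple objects, where $\Gamma_\lambda$ is the stabiliser of $\lambda$. These are shared equally among the conjugates of $B$. If $B$ has $\beta$ conjugates, then $\beta$ divides every $|\Gamma_\lambda|$ and
\begin{equation}\label{count}
\beta\,\ell(B)=\sum_{\lambda\in X_0/\Gamma}|\Gamma_\lambda|,\qquad\beta\,t(B)=\sum_{\lambda\in(X\setminus X_0)/\Gamma}|\Gamma_\lambda|.
\end{equation}
In particular $t(B)\ge t(\widetilde B)/g$.

Suppose $q\ne1$. Since $\Gamma$ acts freely on the values $u_j$, we may order the rows with equal $u_j$ so that $\Gamma$ preserves the arrows. Then $\Gamma$ acts freely on the colours and on the runners, and it preserves $\gamma$. So $g$ divides $a=\sum\gamma_j$. For $n\ge3$ the Schur elements of $W$ are rational multiples of those of $\widetilde W$ \cite[Section 4]{CJ2}. So, as in \eqref{defect}, $a_\sigma=a$ for all labels $\sigma$ of $B$.

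\section{Proof of Theorem \ref{mainthm}}
\subsection{}\label{part1}
Suppose $t=1$. Then $X$ is a single chain $\tau_0,\dots,\tau_\ell$ with $\tau_i^*=\tau_{i-1}$, and $L=L(\tau_0)$. Write $M_i$, $L_i$, $P_i$ for the objects labelled by $\tau_i$. By \eqref{shape} we have $[P_i]=[M_{i-1}]+[M_i]$ for $i\ge1$, and $P_0=M_0$. This gives the composition multiplicities. So the radical of $M_i$ is $L_{i+1}$ for $i<\ell$, and $M_\ell=L_\ell$. The maps $M_{i+1}\to L_{i+1}\to M_i$ therefore form a resolution of $L$. It is a minimal graded free resolution over $\C[\h]$, because $0=r_0<r_1<\dots<r_\ell$. Lemma \ref{duality} now gives $\ell=d$.

The Hilbert series of $L$ is $(1-x)^{-n}\sum_i(-1)^i(\dim\tau_i)x^{r_i}$, and the numerator vanishes to order $d$ at $x=1$. So $(-1)^i\dim\tau_i$ is proportional to $1/\prod_{j\ne i}(r_i-r_j)$. The leading term of the numerator at $x=1$ is then $(\dim\tau_0)\,r_1\cdots r_d\,(1-x)^d/d!$, which gives the multiplicity.

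The dimension of $\Hom(P_i,P_j)$ is $2$ if $i=j>0$, is $1$ if $i=j=0$ or $|i-j|=1$, and is $0$ otherwise. Choose nonzero maps $p_i:P_{i-1}\to P_i$ and $p'_i:P_i\to P_{i-1}$. Let $i\ge1$. The image of a nonzero map $P_i\to P_j$ has the quotient $L_i\subset P_i$, and the resulting map extends to $P_j$ because $P_i$ is injective. So $p_ip_i'$ spans the radical of $\End(P_i)$, and so does $p'_{i+1}p_{i+1}$ if $i<d$. Rescaling $p_2,p_3,\dots$ in turn, we make these two elements equal. Together with the identities and the $p_i,p_i'$ they form a basis of $\End(\bigoplus P_i)$, and all other products of two radical basis elements are zero. So this algebra depends only on $d$. This proves part (1).

\subsection{}\label{twodefect}
Suppose $t=2$. We first show that every $a_\sigma$ equals $2$. By Lemma \ref{conseq}(b) every $a_\sigma\ge2$, so $\phi_0,\phi_1\in\cT$. Let $\Sigma=\{\sigma:a_\sigma=a\}$ be the support of $\phi_0$. No standard module is torsion, so $|\Sigma|\ge2$.

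Suppose $\theta$ is constant on $\Sigma$. If $\Sigma$ contained $\tau$ or $\tau^*$ for some $\tau\in X_0$, then by \eqref{shape} it would meet the support of $[P(\tau)]$ in exactly one point. This is impossible, since $\phi_0\perp[P(\tau)]$. So each element of $\Sigma$ is a chain by itself. There is also a longer chain, so $t\ge3$, a contradiction.

Hence $\phi_0,\phi_1$ is a basis of $\cT$, and every element of $\cT$ is supported on $\Sigma$. But $Q[M(\sigma)]\in\cT$ is nonzero at $\sigma$. So $\Sigma=X$, and Lemma \ref{phi}(b) gives $a=2$.

\subsection{}\label{part2}
Number the labels $1,\dots,k$ so that $c$ is weakly increasing. By Lemma \ref{phi}(b), each $P(\tau)$ with $\tau\in X_0$ has at least three distinct standard factors. So $k\ge3$, and by \eqref{shape} consecutive labels lie in different chains. The two chains therefore alternate. The torsion labels are $1$ and $2$, and for $i\ge3$ we have
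$$[P_i]=[M_{i-2}]+\mu_i[M_{i-1}]+[M_i]\qquad\text{with }\mu_i\ge1.$$
Rows $i-2$, $i-1$ and $i$ of the equation $Q[P_i]=0$ read
$$2=\mu_iJ_{i-2,i-1}+J_{i-2,i},\qquad2\mu_i=J_{i-2,i-1}+J_{i-1,i},\qquad2=\mu_iJ_{i-1,i}+J_{i-2,i}.$$
Thus $J_{i-2,i-1}=J_{i-1,i}=\mu_i$. So all the $\mu_i$ have a common value $\mu$, and $\mu=J_{12}=d'_{12}\ge d_{12}$.

The only non-torsion composition factor of $P_1=M_1$ is one copy of $L_3$, which must be its socle. So $M_1/L_3$ is a quotient of $(A/AfA)f_1$, and it contains $L_2$ with multiplicity $d_{12}$. Lemma \ref{cartan} gives
$$d_{12}\le\langle[P_2],Q[P_1]\rangle=2d_{12}-\mu.$$
Hence $d_{12}=\mu$.

The coordinates of an element of $\cT$ satisfy $x_i=-\mu x_{i-1}-x_{i-2}$. For $[L_1]$ they begin $1,-\mu$, and for $[L_2]$ they begin $0,1$. If $\mu\ge2$, then in both cases $|x_i|$ is strictly increasing and $|x_k|\ge2$. This contradicts Lemma \ref{duality}, so $\mu=1$. If $k\ge4$, then $[M_4]-[M_1]=[P_4]-[P_3]$ lies in $\cP$, contrary to Lemma \ref{conseq}(c). So $k=3$ and $\ell=1$.

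Now $E/hE$ has dimension $3$, and $\theta_1,\theta_2,\theta_3$ are distinct. The element $(z-h\theta_1)(z-h\theta_2)$ is a unit multiple of $\s_31_3$, and $\psi(\s_31_3)=1$. So $z^2\notin hE$, whereas $z^3\in hE$. Therefore $E/hE=\C[z]/(z^3)$. The modules $fP_i$ have dimensions $1,2,3$, and they are indecomposable because $\KZ$ is fully faithful on projectives. So $fP_i\cong\C[z]/(z^i)$, and full faithfulness gives the stated equivalence. Finally $[L_i]=[M_i]-[M_{i+1}]$ for $i=1,2$. The numerator of the Hilbert series of $L_i$ has just two terms, so its zero at $1$ is simple and the support has codimension one. This proves part (2).

\subsection{The case $q=1$}\label{qone}
We turn to the groups $G(m,p,n)$, in the setting of Section \ref{clifford}. When $q=1$, the Ariki-Koike algebra is the wreath product of $\C[T]/\prod(T-u_j)$ with the symmetric group. By \cite{DM,LM}, a block is specified by the components $\lambda^{(j)}$ for which the value $u_j$ is not repeated, together with the total size $n_u$ of the components belonging to each repeated value $u$. In a nonsemisimple block some $n_u$ is positive.

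If we choose one row for each value $u$, then the multipartitions in $X$ supported on the chosen rows give each simple module of the block once. Make two such choices $\Gamma$--equivariantly, differing at every repeated value. We obtain two disjoint subsets of $X$, each isomorphic to $X_0$ as a $\Gamma$--set. By \eqref{count}, $\ell\le t$.

If $p=1$ and $\ell\ge2$, then some $n_u\ge2$. Then $X$ has a further element, which uses both of the rows chosen for $u$, and so $\ell<t$. Thus for $p=1$ and $t\ge3$ we have $\ell\le t-1\le\binom t2-1$. This gives the bounds in parts (3) and (4), and from now on we assume $q\ne1$.

\subsection{}\label{quadrics}
Let $W=G(m,1,n)$ and $t\ge3$. The bound in part (4) says that $k<\binom{t+1}2$. We have $a\ge2$ by Lemma \ref{conseq}(b). Suppose first that $a\ge3$, and consider the map $S^2\cT\to\C X$ given by multiplying functions. It kills $\phi_0\phi_2-\phi_1^2$, which is nonzero in $S^2\cT$ by Lemma \ref{phi}(b). So it is enough to show that the map is surjective.

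If $\lambda\in X$ has two removable boxes, let $\nu$ and $\nu'$ be the results of removing each of them. Then $y_\nu y_{\nu'}$ is supported exactly at $\nu\cup\nu'=\lambda$. Otherwise $\lambda$ is a single rectangle on one runner. Let $\nu$ be the result of removing its only removable box. Since $a\ge3$, no other single rectangle can be obtained by adding a box to $\nu$. So $y_\nu^2$ is the indicator function of $\lambda$ plus indicator functions which we have already obtained. This proves surjectivity.

\subsection{}\label{weighttwo}
Now suppose $a=2$, and put $V=\C X/\cP$, of dimension $t$. An element of $X$ is either a pair of boxes on different runners, or a domino. If the two dominoes on one runner both lie in $X$, they are independent in $V$ by Lemma \ref{conseq}(c).

Suppose $\gamma=2\epsilon_j$. The map $Y_j:V\to\C^{N_j}$ is surjective. If $j^+\ne j$, there are no dominoes, so $k=\binom{N_j}2\le\binom t2$. If $j^+=j$, both dominoes occur on each runner of type $j$, and their images under $Y_j$ are proportional. So $t\ge N_j+1$ and
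$$k=\binom{N_j}2+2N_j=\binom{N_j+2}2-1<\binom{t+1}2.$$

Suppose $\gamma=\epsilon_i+\epsilon_j$ with $i\ne j$. Let $\eta\in\{0,1,2\}$ be the number of the equalities $i^+=j$, $j^+=i$ which hold. Each runner of type $i$ or $j$ carries $\eta$ dominoes in $X$. We claim that
\begin{equation}\label{twocolours}
k=N_iN_j+\eta(N_i+N_j),\qquad t\ge N_i+N_j+\eta-1.
\end{equation}
The first formula is clear. For the second, consider $(Y_j,Y_i):V\to\C^{N_i}\oplus\C^{N_j}$. The pairs of boxes map to signed sums of two basis vectors, one for each edge of a complete bipartite graph. So if $\eta=0$ the rank is at least $N_i+N_j-1$. If $\eta\ge1$, the dominoes show that the map is surjective. If $\eta=2$, it also has a nonzero kernel. This proves the claim. It follows that
$$k=(N_i+\eta)(N_j+\eta)-\eta^2\le\tfrac14(t+1+\eta)^2-\eta^2,$$
and this is less than $\binom{t+1}2$ for $t\ge3$ and each value of $\eta$.

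To see that the bound is attained, take $e=t-1$, $n=2e$, and the $u_j$ in distinct cosets of $q^\Z$. Consider the block of multipartitions $(\lambda,\emptyset,\dots,\emptyset)$ in which $\lambda$ has empty $e$--core. By \cite{DM} it corresponds to a block of weight two for the symmetric group. So $k$ and $\ell$ are the numbers of multipartitions of $2$ with $e$ and with $e-1$ components. That is, $k=e(e+3)/2$ and $\ell=(e-1)(e+2)/2$. Then $k-\ell=t$ and $\ell=\binom t2-1$. This proves part (4).

\subsection{}\label{reduce}
It remains to prove part (3). Let $t\ge2$. The inequality $\ell\le nt/2$ is Lemma \ref{conseq}(b).

For the second inequality we may remove or add trivial summands of $\h$. If $W$ is a product, then $B$ is a product of blocks $B_1$ and $B_2$. If one of them is semisimple, then $B$ has the same $t$ and $\ell$ as the other. If neither is, then $t\ge\ell(B_1)+\ell(B_2)$ and $\ell=\ell(B_1)\ell(B_2)\le t^2/4$, which suffices. So we may assume that $W$ is irreducible. If $n\le8$, then $\ell\le4t$. By the Shephard-Todd classification, we are left with $W=G(m,p,n)$ and $n\ge9$.

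We use the notation of Section \ref{clifford}, with $q\neq1$. If $g=1$, then $B$ and $\widetilde B$ have the same $t$ and $\ell$, and parts (2) and (4) give the result. So assume $g\ge2$. Put $N=\max\{N_j:\gamma_j>0\}$ and $\tilde t=t(\widetilde B)$.

\subsection{}\label{ratio}
The next lemma replaces the rank $n$ in Lemma \ref{conseq}(a) by a smaller number.
\begin{lem}
We have $\ell\le\max\{N,2\}\,t$.
\end{lem}
\begin{proof}
By \eqref{count}, the ratio $\ell/t$ depends only on the $\Gamma$--sets $X$ and $X_0$. So we may replace $p$ by $g$. As $\Gamma$ is cyclic, the ratio in fact depends only on the permutation representations $\C X$ and $\cP$.

Suppose that for some residue $\omega$, the members of $X$ have $r>0$ more removable than addable nodes of residue $\omega$. Regard $\Gamma$ as a group of roots of unity. The same then holds for every residue in $\Gamma\omega$. No two of these residues differ by the factor $q$. Otherwise $\Gamma\omega$ would contain the coset $\omega q^\Z$, whereas over a whole coset there are more addable nodes than removable ones. So the operators $F_{\zeta\omega}$, $\zeta\in\Gamma$, belong to commuting copies of $\mathfrak{sl}_2$. Hence $\prod_\zeta(F^*_{\zeta\omega})^r$ is a $\Gamma$--equivariant isomorphism from $\C X$ to $\C X'$ taking $\cP$ to $\cP'$. Here $X'$ is the block, of rank $n-gr$, obtained by exchanging the contents of $(j,x)$ and $(j,x+1)$ whenever $(j,x)$ has residue in $\Gamma\omega$. This exchange interchanges whole runners, so it does not alter $\gamma$ or the $N_j$.

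Repeating this step, we may assume that there is no such $\omega$. In the core, the beads of each runner form a final segment, and the difference between the numbers of beads on runners $\omega$ and $q\omega$ is the same as for members of $X$. So the core has no gap $(j,x)$ followed by a bead $(j,x+1)$. Its beads in row $j$ are therefore exactly the sites with $x\le\delta_j$.

Consider the sum of $x$ over the beads with $x>0$, minus the sum of $x$ over the gaps with $x\le0$. It equals $n$ on $X$, and it drops by $b_j$ when a box of colour $j$ is removed. On the core it equals $\frac12\sum\delta_j(\delta_j+1)=\frac12\sum\delta_j^2$. Using \eqref{Nj}, we get
$$n=\sum b_j\gamma_j+\tfrac12\sum\delta_j^2\le\sum b_j\gamma_j+\sum\delta_j^2=\sum N_j\gamma_j\le Na.$$
Lemma \ref{conseq}(a) now gives $\ell/t\le n/a\le N$ if $n\ge3$, and $\ell/t\le2$ if $n\le2$.
\end{proof}

\subsection{}
Suppose $a\ge3$. By Lemma \ref{ratio} we may assume $N\ge5$. It is enough to show that $t\ge2N$, for then $t\ge10$ and $\ell\le t^2/2\le\binom{t+1}2-5$. So suppose $t<2N$. We will show that $\tilde t\ge2gN$, which contradicts $t\ge\tilde t/g$. Choose a colour $j$ with $\gamma_j>0$ and $N_j=N$.

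First let $a=g$, so that $g\ge3$ and $\gamma=\sum_{i\in\Gamma j}\epsilon_i$. Number the runners of each type. The members of $X$ made of $g$ single boxes then correspond to the tuples in $\{1,\dots,N\}^g$. For each tuple $\lambda$ with an entry equal to $1$, remove the box of one such entry to get $\nu$. The function $y_\nu$ is nonzero at $\lambda$, and every other tuple at which it is nonzero has fewer entries equal to $1$. So these functions are linearly independent, and
$$\tilde t\ge N^g-(N-1)^g\ge g(N-1)^2\ge2gN.$$

Now let $a>g$. We claim that some $\lambda\in X$ has a nonempty partition on a runner of each type $i\in\Gamma j$. Start with any $\lambda$, and suppose all the partitions of type $i$ are empty. Choose a box of colour $i$, cut off the boxes lying weakly below it and weakly to its right, and place the resulting partition on a runner of type $i$. We stay in $X$, and no partition becomes empty, since the chosen box was not a corner. Repeating this proves the claim.

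Since $a>g$, we can remove one box from $\lambda$, of colour $j'$ say, so that the result $\nu$ still has this property. By Lemma \ref{phi}(b) applied to $B$, we have $\gamma_i\le a/g\le t/2<N$. So $\nu$ also has an empty partition of each type $i\in\Gamma j$. Permuting the runners of each of these $g$ types gives at least $N^g$ elements of $X(\gamma-\epsilon_{j'})$. By Lemma \ref{operators}, $\tilde t\ge N^g\ge2gN$.

\subsection{}\label{fold}
Suppose $a=2$. Then $g=2$ and $\gamma=\epsilon_i+\epsilon_j$, where $\Gamma$ exchanges $i$ and $j$. In the notation of Section \ref{weighttwo}, $N_i=N_j=N$ and $\eta\in\{0,2\}$. The group $\Gamma$ fixes exactly $N$ elements of $X$, namely the pairs of boxes on runners which it exchanges. It does not fix them all, since for $\eta=0$ formula \eqref{Nj} gives $N=b_i+2\ge2$. So $\beta=1$.

The map $\tau\mapsto\tau^*$ commutes with $\Gamma$, so the chain through a fixed label ends in a fixed torsion label. From \eqref{count} and \eqref{twocolours} we get
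$$k(B)=\tfrac12(N^2+2\eta N+3N),\qquad t\ge\tfrac12(\tilde t+3)\ge N+1+\tfrac\eta2.$$
If $\eta=0$, this gives $k(B)\le(t-1)(t+2)/2$, so $\ell\le\binom t2-1$. If $\eta=2$, it gives $k(B)\le(t-2)(t+5)/2$, so $\ell\le\binom{t+1}2-5$. The bound in part (3) is now proved.

\subsection{}\label{example}
Finally, let $N\ge2$ and $W=G(2,2,2N)$, and let $q$ have order $2N$. Then $u_1=1$ and $u_2=-1=q^N$. Let $\widetilde B$ be the block in which each power of $q$ occurs once as a residue. Its core is the empty multipartition, $b_1=b_2=N$ and $\gamma=(1,1)$. So we are in the case $\eta=2$ of Section \ref{fold}, and $k(B)=N(N+7)/2$.

Write $F_i$ for $F_{q^i}$. By Section \ref{fock}, $\cP$ is a weight space of the irreducible $\widehat{\mathfrak{sl}}_{2N}$--module of highest weight $\Lambda_0+\Lambda_N$. Over the negative part of the enveloping algebra, this module is generated by a vector $v$ subject to $F_0^2v=F_N^2v=0$ and $F_iv=0$ for $i\ne0,N$. The space $\cP$ is spanned by the monomials using each $F_i$ once. Relations in which a generator is repeated play no part in this weight. Modulo commutation, the monomials correspond to the acyclic orientations of a $2N$--gon. So $\cP$ has a basis indexed by the acyclic orientations with no source other than $0$ and $N$, and $\Gamma$ permutes this basis by the half turn.

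Counting the positions of the sinks, there are $2(2N-1)$ such orientations with one source and $(N-1)^2$ with two. The half turn fixes $N-1$ of them. So $|X_0|=N^2+2N-1$, and $\Gamma$ has $N-1$ fixed points on $X_0$. By \eqref{count},
$$\ell=\tfrac12(N^2+5N-4),\qquad t=k(B)-\ell=N+2.$$
Thus $\ell=\binom{t+1}2-5$. Since $\binom{t+1}2-5\ge4t$ for $t\ge9$, this completes the proof of Theorem \ref{mainthm}.\qed

\section{Hecke algebras which are close to semisimple}
\subsection{}\label{heckecor}
Let $Z_d$ be the basic Brauer tree algebra of a line with $d$ edges and no exceptional vertex.
\begin{cor}
Let $W$ be a complex reflection group of rank $n$, and suppose that $\cH$ is not semisimple.
\begin{enumerate}
\item If $\cH$ has $|\irrep(W)|-1$ simple modules, then it is Morita equivalent to the product of a semisimple algebra with $Z_d$, where $1\le d\le n$.
\item If $\cH$ has $|\irrep(W)|-2$ simple modules, then it is Morita equivalent to the product of a semisimple algebra with either $\C[z]/(z^3)$ or $Z_d\times Z_{d'}$, where $1\le d,d'\le n$.
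\end{enumerate}
\end{cor}
\begin{proof}
The algebra $\cH$ has $|\irrep(W)|-\sum_Bt(B)$ simple modules. The blocks with $t=0$ are semisimple. For $t=1$, the relations in Section \ref{part1} identify $\End(P_1\oplus\dots\oplus P_d)$ with $Z_d$. For $t=2$, the basic algebra was found in Section \ref{part2}.
\end{proof}
\begin{rem}
For $G(m,1,n)$ with $m,n>1$, Vale shows that $d=n$ in part (1), so that the torsion simple object is finite-dimensional. This does not extend to all irreducible groups. Take the symmetric group on $n+1$ letters, of rank $n\ge2$, with $q$ of order $n$. The only partition of $n+1$ with a part repeated at least $n$ times is $(1^{n+1})$, so $\KZ$ separates simples. The nonsemisimple block has weight one and $n$ labels, so $d=n-1$ and the torsion simple object has one-dimensional support.
\end{rem}

\end{document}
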